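\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{corr}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{cons}[equation]{Construction}
\newtheorem{nota}[equation]{Notation}
\newtheorem*{outl}{Outline}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\art}{A(\sqrt[m]{a})}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tc}{\mathrm{TC}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\RMod}{RMod}
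\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}

\title{Root adjunction, transfers and the splitting of algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ausoni, Bay{\i}nd{\i}r and Moulinos proved by trace methods that the map
$K(A)\to K(\art)$ is split injective when $A$ is a connective $p$-local
$E_1$-ring, $a$ has positive degree and $p\nmid m$. We give a short proof that
avoids trace methods. The composite of this map with the transfer is
multiplication by $m$, and $m$ acts invertibly on its cofiber. The same transfer
formula shows, with no connectivity assumption, that tame root adjunction
preserves chromatic redshift.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m>0$ and $k\geq 0$ with $k$ even, an $E_1$-ring $A$, and a class
$a\in\pi_{mk}A$. Under Hypothesis~\ref{hypo} below, Ausoni, Bay{\i}nd{\i}r and
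Moulinos \cite{ABM} construct a map of $E_1$-rings $A\to\art$ whose effect on
homotopy rings is
\[
\pi_*A\longrightarrow(\pi_*A)[z]/(z^m-a),\qquad |z|=k.
\]
Their examples include the extension $\ell_p\to ku_p$ of the Adams summand, as
well as extensions leading to Lubin--Tate spectra. The purpose of this note is
to give a simpler proof of their main result.

\begin{theo}[{\cite[Theorem 1.1]{ABM}}; see Theorem~\ref{theo main}]\label{theo intro}
Suppose that Hypothesis~\ref{hypo} holds, that $k>0$ and $p\nmid m$, and that $A$
is connective and $p$-local. Then
\[
K(A)\longrightarrow K(\art)
\]
is the inclusion of a wedge summand.
\end{theo}

The splitting is integral: $K(A)$ is not localized or completed. We prove it
under the weaker assumption that $m$ is a unit in $\pi_0A$.

The proof in \cite{ABM} goes through topological cyclic homology. There,
$\thh(\art)$ is graded by $\Z/m$, and its weight zero part is identified with
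$\thh(A)$ by a B\"okstedt spectral sequence computation. The effect of the
cyclotomic Frobenius on weights then gives a splitting of $\tc$, and the
Dundas--Goodwillie--McCarthy theorem carries it to $K$-theory. The later papers
\cite{Bay,AB} build on this approach, and we know of no other proof. For
$\ell_p\to ku_p$, the $p$-completed splitting goes back to Ausoni
\cite[Section 10]{Aus}.

Our proof needs no gradings, no $\thh$ and no $\tc$. It has two steps.
\begin{enumerate}
\item The powers $1,z,\dots,z^{m-1}$ form a basis of $\art$ as an
$A$-\emph{bimodule}. Hence the transfer $K(\art)\to K(A)$ is a left inverse of
the map in Theorem~\ref{theo intro} up to a factor of $m$.
\item Multiplication by $m$ is an equivalence on the cofiber $C$ of that map.
\end{enumerate}
The connecting map $C\to\Sigma K(A)$ is killed by $m$ by the first step, so it
is null by the second. The facts about $K$-theory that enter are the additivity
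theorem and the description of the $K$-theory of a connective ring by group
completion. From \cite{ABM} we take only the definition of $\art$.

Both steps have classical sources. For commutative rings, the first is the
projection formula for the transfer \cite[Section 4]{Qui}, and transfers along
maps of $E_\infty$-rings are central to the descent theorems of Clausen, Mathew,
Naumann and Noel \cite{CMNN}. In our situation $K(A)$ need not be a ring
spectrum, and the bimodule basis takes the place of the projection formula. The
second step is a known variant of Waldhausen's connectivity estimate
\cite{Wal78}; see Land and Tamme \cite[Section 2]{LT} for versions with
coefficients. We include a proof of it. What we add is the observation that the
first step holds for these $E_1$-extensions, and that the two steps together
give the integral splitting.

The first step alone suffices for the application to redshift. It gives the
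following, which is \cite[Corollary 5.11]{ABM} when $A$ is $p$-local, $k>0$ and
$i\geq2$. As usual, $T(i)$ is a $p$-local telescope of height $i$.

\begin{corr}[see Corollary~\ref{corr local}]
Suppose that Hypothesis~\ref{hypo} holds and that $p\nmid m$. For every
$i\geq0$, the map $L_{T(i)}K(A)\to L_{T(i)}K(\art)$ is the inclusion of a wedge
summand.
\end{corr}

The methods of \cite{ABM} also describe the complementary summand in terms of
the non-zero weights of $\thh(\art)$, and relate those weights to logarithmic
$\thh$. We do not reprove these further results.

\begin{outl}
Section~\ref{sec recoll} recalls the definition of $\art$. We compute the
transfer in Section~\ref{sec transfer} and prove Theorem~\ref{theo intro} in
Section~\ref{sec splitting}. Section~\ref{sec redshift} treats non-connective
rings and redshift.
\end{outl}

\begin{nota}
We use the language of \cite{HA}. Modules are right modules unless we say
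otherwise. For an $E_2$-ring $R$, an $R$-algebra is an $E_1$-algebra in the
monoidal $\infty$-category $\RMod_R$. We write $K(A)$ for the connective
$K$-theory of the $\infty$-category $\Perf(A)$ of perfect $A$-modules. For the
non-connective version, see Remark~\ref{rema nonconn}.
\end{nota}

\section{Recollections on root adjunction}\label{sec recoll}

This section fixes the objects that appear in Theorem~\ref{theo intro}.

\subsection{Algebras over $E_2$-rings}

We need one formal property of an algebra $T$ over an $E_2$-ring $R$: the action
map
\begin{equation}\label{eq action}
T\wedge R\longrightarrow T
\end{equation}
is a map of $E_1$-rings, and its restriction along $T\to T\wedge R$ is the
identity $E_1$-map of $T$. This expresses that $R$ acts centrally.

To see it, let $\RMod(\Sp)$ be the symmetric monoidal $\infty$-category of pairs
consisting of an $E_1$-ring and a module over it. By Dunn additivity
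\cite[Theorem 5.1.2.2]{HA}, $R$ is an algebra in $\Alg(\Sp)$, and the monoidal
$\infty$-category $\RMod_R$ is the fiber of $\RMod(\Sp)\to\Alg(\Sp)$ over this
algebra. Thus $(R,T)$ is an algebra in $\RMod(\Sp)$. Interchanging the two
operads gives $\Alg(\RMod(\Sp))\simeq\RMod(\Alg(\Sp))$, so $T$ is a right
$R$-module in $E_1$-rings, with unital action \eqref{eq action}. This is also
the description of $R$-algebras adopted in \cite[Construction 4.13]{ABM}.

\subsection{The extension $A\to\art$}

The definition starts from a map of $E_2$-rings
\[
\phi\colon R=\sph[\sigma_{mk}]\longrightarrow R'=\sph[\sigma_k],
\qquad \phi_*(\sigma_{mk})=\sigma_k^m,
\]
where the underlying $E_1$-ring of $\sph[\sigma_d]$ is free on a class
$\sigma_d$ of degree $d$ \cite[Section 3]{ABM}. Our argument applies to any such
$E_2$-rings and any such $\phi$.

\begin{hypo}[{\cite[Hypothesis 4.4]{ABM}}]\label{hypo}
The $E_1$-ring $A$ comes with the structure of an $R$-algebra, and the unit
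$R\to A$ sends $\sigma_{mk}$ to $a$.
\end{hypo}

\begin{cons}[{\cite[Construction 4.6]{ABM}}]
Extension of scalars along $\phi$ is monoidal, so it takes $A$ to an
$R'$-algebra
\[
B=\art:=A\wedge_R R'.
\]
The unit of the extension--restriction adjunction is a map of $E_1$-rings
$f\colon A\to B$. (In \cite{ABM} this is done in $\Z/m$-graded spectra.
Forgetting the grading preserves smash products and colimits, and gives the map
just described.)
\end{cons}

Let $X=\bigvee_{0\leq i<m}\sph^{ik}$, and let $x\colon X\to R'$ be the map of
spectra given by the classes $1,\sigma_k,\dots,\sigma_k^{m-1}$. It extends to an
equivalence of left $R$-modules
\begin{equation}\label{eq basis}
R\wedge X\xrightarrow{\ \simeq\ }R'.
\end{equation}
Indeed, $\sph[\sigma_d]$ is a wedge of spheres indexed by the powers of
$\sigma_d$. The map \eqref{eq basis} sends the sphere indexed by
$(\sigma_{mk}^j,i)$ to the one indexed by $\sigma_k^{jm+i}$, and each
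non-negative integer is uniquely of the form $jm+i$ with $0\leq i<m$.

\section{Root adjunction and the transfer}\label{sec transfer}

Throughout this section we assume Hypothesis~\ref{hypo} and nothing more. We
show that the basis \eqref{eq basis} gives a central basis of $B$ over $A$, and
use it to compute the transfer.

\begin{prop}\label{prop bimodule}
There is an equivalence of $A$-bimodules
\[
A\wedge X=\bigvee_{0\leq i<m}\Sigma^{ik}A\xrightarrow{\ \simeq\ }B
\]
whose restriction to the summand $i=0$ is $f$.
\end{prop}

\begin{proof}
Since $B$ is an $R'$-algebra, \eqref{eq action} gives a map of $E_1$-rings
\[
\mu\colon A\wedge R'\xrightarrow{f\wedge\id}B\wedge R'\longrightarrow B
\]
which restricts to $f$ on $A$. In particular, $\mu$ is a map of $A$-bimodules.
Both actions of $A$ on $A\wedge R'$ are through the first factor, so
$\id\wedge x\colon A\wedge X\to A\wedge R'$ is a map of $A$-bimodules as well.

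On underlying spectra, $\mu$ is the canonical map $A\wedge R'\to A\wedge_RR'$.
Hence the bimodule map $\mu\circ(\id\wedge x)$ is, on underlying spectra, the
result of applying $A\wedge_R-$ to \eqref{eq basis}. It is therefore an
equivalence. It restricts to $f$ on the summand $i=0$, because $x$ restricts to
the unit of $R'$.
\end{proof}

In particular $B$ is a perfect $A$-module. So, besides extension of scalars
$f^*\colon\Perf(A)\to\Perf(B)$, we have restriction of scalars
$f_*\colon\Perf(B)\to\Perf(A)$. These exact functors induce maps
\[
\iota\colon K(A)\to K(B)\qquad\text{and}\qquad\tau\colon K(B)\to K(A).
\]
The first is the map of Theorem~\ref{theo intro}, and the second is the
\emph{transfer}.

Recall the additivity theorem \cite[Proposition 1.3.2 and Theorem 1.4.2]{Wal85}:
for a cofiber sequence $F'\to F\to F''$ of exact functors, $K(F)$ is homotopic
to $K(F')+K(F'')$. Applied to $\id\to0\to\Sigma$, it gives $K(\Sigma)\simeq-\id$.

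\begin{prop}\label{prop transfer}
The composite $\tau\iota$ is homotopic to $m\cdot\id_{K(A)}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop bimodule}, there are equivalences of $A$-modules
\[
f_*f^*M=M\wedge_AB\simeq M\wedge_A(A\wedge X)\simeq\bigvee_{0\leq i<m}\Sigma^{ik}M,
\]
natural in $M\in\Perf(A)$. By additivity,
$\tau\iota\simeq\sum_{0\leq i<m}(-1)^{ik}\cdot\id$. This is $m\cdot\id$, since
$k$ is even.
\end{proof}

\section{The splitting of algebraic $K$-theory}\label{sec splitting}

We cannot simply divide $\tau$ by $m$, as $m$ is in general not invertible on
$K(A)$. It is enough, however, that $m$ be invertible on the cofiber of $\iota$.

For a connective $E_1$-ring $A$, let $\cP(A)$ be the space of finitely generated
projective $A$-modules, that is, of retracts of the modules $A^n$. It is an
$E_\infty$-monoid under direct sum. We use two standard facts.
\begin{enumerate}
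\item[(a)] If a map of connective $E_1$-rings is an isomorphism on $\pi_0$, then
extension of scalars is an equivalence between the homotopy categories of
finitely generated projective modules \cite[Corollary 7.2.2.19]{HA}.
\item[(b)] The spectrum $K(A)$ is, naturally in $A$, the group completion of
$\cP(A)$. See \cite[Lectures 19 and 20]{Lur}, or \cite[Theorem VI.7.1]{EKMM} and
\cite[Lemma 9.39]{BGT} for the formulation by the plus construction. Thus, for
$n\geq1$, the $n$th space of $K(A)$ is the $n$-fold bar construction
$\mathrm{Bar}^n\cP(A)$ \cite{Seg}.
\end{enumerate}

\begin{lemm}\label{lemm cofiber}
Let $A\to B$ be any map of connective $E_1$-rings that is an isomorphism on
$\pi_0$, and let $q$ be a prime that is a unit in $\pi_0A$. Then multiplication
by $q$ is an equivalence on the cofiber $C$ of $K(A)\to K(B)$.
\end{lemm}

\begin{proof}
By (a), the map $\cP(A)\to\cP(B)$ is an equivalence on fundamental groupoids.
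Write $\cG$ for this groupoid, viewed as a space. The fiber of $\cP(A)\to\cG$
over a module $P$ is simply connected, and for $j\geq1$ its $(j+1)$st homotopy
group is
\[
\pi_j\Aut(P)\cong\pi_j\map_A(P,P).
\]
This is a summand of a finite sum of copies of $\pi_jA$, so it is a
$\Z[1/q]$-module. A simply connected space whose homotopy groups are
$\Z[1/q]$-modules has reduced integral homology groups of the same kind
\cite[Theorem 6.1.1]{MP}, so its reduced $\F_q$-homology vanishes. Hence
$\cP(A)\to\cG$ is an $\F_q$-homology equivalence. The same holds for
$\cP(B)\to\cG$, and therefore for $\cP(A)\to\cP(B)$.

The bar construction of a monoid $M$ is the realization of $[s]\mapsto M^s$. By
the K\"unneth theorem, it preserves $\F_q$-homology equivalences. So
$\mathrm{Bar}^n\cP(A)\to\mathrm{Bar}^n\cP(B)$ is an $\F_q$-homology equivalence
for all $n$, and (b) gives $H\F_q\wedge C\simeq0$. Now $C/q$ is connective and
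$H\Z\wedge C/q\simeq H\F_q\wedge C\simeq0$. By the Hurewicz theorem,
$C/q\simeq0$.
\end{proof}

If $A$ is $p$-local and $p\nmid m$, then $m$ is a unit in $\pi_0A$. So the next
result contains Theorem~\ref{theo intro}.

\begin{theo}\label{theo main}
Suppose that Hypothesis~\ref{hypo} holds with $k>0$, that $A$ is connective, and
that $m$ is a unit in $\pi_0A$. Then $\iota\colon K(A)\to K(\art)$ is the
inclusion of a wedge summand.
\end{theo}

\begin{proof}
Consider the cofiber sequence
\[
K(A)\xrightarrow{\ \iota\ }K(B)\longrightarrow C\xrightarrow{\ \partial\ }\Sigma K(A).
\]
As $k>0$, Proposition~\ref{prop bimodule} shows that $B$ is connective and that
$\pi_0f$ is an isomorphism. By Lemma~\ref{lemm cofiber}, applied to each prime
factor of $m$, the map $m\cdot\id_C$ is an equivalence. On the other hand,
Proposition~\ref{prop transfer} gives
\[
\partial\circ(m\cdot\id_C)\simeq m\cdot\partial
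\simeq\Sigma\tau\circ\Sigma\iota\circ\partial\simeq0,
\]
since $\Sigma\iota\circ\partial$ is null. Hence $\partial\simeq0$, and $\iota$
is the inclusion of the first summand in $K(B)\simeq K(A)\vee C$.
\end{proof}

\begin{rema}\label{rema nonconn}
Theorem~\ref{theo main} also holds for non-connective $K$-theory, with the same
proof. Additivity still holds. Moreover, the negative $K$-groups of a connective
$E_1$-ring are those of its $\pi_0$ \cite[Theorem 9.53]{BGT}, so the cofiber $C$
is unchanged.
\end{rema}

\begin{rema}
The condition $k>0$ cannot be dropped from the integral statement. For
$A=H\F_3$, $a=-1$ and $m=2$, we have $B=H\F_9$. On $K_1$, the map $\iota$ is
then the inclusion $\Z/2\to\Z/8$, which does not split.
\end{rema}

\section{Non-connective rings and chromatic redshift}\label{sec redshift}

After localizing at a prime not dividing $m$, we can divide the transfer by $m$.
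Section~\ref{sec splitting} is then not needed, and neither are the assumptions
on $A$ and $k$ made there.

Call a functor $E$ from small idempotent complete stable $\infty$-categories to
spectra \emph{additive} if it satisfies the additivity theorem in the form
recalled in Section~\ref{sec transfer}, and write $E(A)=E(\Perf(A))$. Examples
are $K$, $\thh$, $\tc$ and their Bousfield localizations.

\begin{corr}\label{corr local}
Suppose that Hypothesis~\ref{hypo} holds and that $p\nmid m$. If $E$ is additive
and takes $p$-local values, then $E(A)\to E(\art)$ is the inclusion of a wedge
summand. This applies to $E=L_{T(i)}K$ for every $i\geq0$.
\end{corr}

\begin{proof}
The proof of Proposition~\ref{prop transfer} gives
$E(f_*)\circ E(f^*)\simeq m\cdot\id$, and this map is an equivalence.
\end{proof}

Following \cite{ABM}, a spectrum has \emph{height} $n>0$ if its
$T(n)$-localization is non-zero and its $T(j)$-localization vanishes for all
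$j>n$. An $E_1$-ring of height $n$ \emph{exhibits redshift} if its $K$-theory
has height $n+1$. We recover \cite[Corollary 1.2]{ABM}, now allowing $k=0$.

\begin{corr}
Suppose that Hypothesis~\ref{hypo} holds, that $p\nmid m$, and that $A$ exhibits
redshift. Then $\art$ exhibits redshift as well.
\end{corr}

\begin{proof}
Let $n$ be the height of $A$. By Proposition~\ref{prop bimodule}, $B$ also has
height $n$, and by Corollary~\ref{corr local}, $L_{T(n+1)}K(B)\not\simeq0$. For
the upper bound we use, as in \cite{ABM}, the purity theorem of \cite{LMMT}. It
says that $B\to L_{T(j-1)\vee T(j)}B$ induces an equivalence on $T(j)$-local
$K$-theory for $j\geq1$. For $j>n+1$ the target ring is zero, so
$L_{T(j)}K(B)\simeq0$.
\end{proof}

\end{document}
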